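\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\def\M{\mathcal M}
\def\Br{\mathcal Br}
\def\D{\mathcal D}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Ainf{A_\infty}
\def\a{\alpha}
\def\cont{\mathfrak c}
\def\id{\mathrm{id}}

\begin{document}

\title[The strict $A_\infty$--Deligne conjecture]
{Little Discs, the Pentagon Equation and the strict form of the
$A_\infty$--Deligne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Deligne's conjecture is false when read literally: the
singular chains of the little discs do not act on the Hochschild
complex of $k[x]$ so as to induce the Gerstenhaber bracket. More
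generally, a strict algebra over these chains which is Noetherian in
each degree, or has dimension less than the continuum, is equivalent
to a commutative algebra. This bound is sharp, and over a field every
$\Ainf$ algebra is quasi--isomorphic to one for which the literal
statement holds.

We then turn to the small operads that do act. The brace operad is not
the cellular chain operad of any CW operad. The minimal operad of
Kontsevich and Soibelman is not that of any CW operad with injective
compositions. The latter follows from a rigidity theorem for the
pentagon equation on an interval.
\end{abstract}

\maketitle

\section*{Introduction}

In 1993 Deligne asked whether the Gerstenhaber structure \cite{G} on
Hochschild cohomology comes from an action, on the cochains, of the
singular chain operad of the little discs or of a suitable version of
it. The conjecture is often quoted without the last clause, see for
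instance \cite{K,Farr}. Its proofs, among them \cite{KS,MS,BF,del}, all
make use of that clause. They let a different operad act and join it to
the little discs by a zigzag of quasi--isomorphisms. The standard small
choices are the brace operad $\Br$ for associative algebras and the
minimal operad $\M$ of Kontsevich and Soibelman \cite{KS} for $\Ainf$
algebras.

Both of these have been made geometric. The operad $\Br$ consists of
the cellular chains of Kaufmann's normalized spineless cacti
\cite{del}, and $\M$ of those of the complex $K^\infty$ which Kaufmann
and Schwell \cite{KSch} built from associahedra and cyclohedra. These
spaces are, however, only quasi--operads: their compositions are
associative up to homotopy.

So there is an operad of spaces whose chains act only up to homotopy,
and there are spaces whose chains act strictly but which form an operad
only up to homotopy. We show that neither defect can be removed.

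Let $k$ be a commutative ring, $\D_n$ the little $n$--discs operad and
$S_*\D_n$ its singular chains over $k$. Write $\cont$ for the
cardinality of the continuum. We call a $k$--module {\em small} if it
is Noetherian, or if $k$ is a field and its dimension is less than
$\cont$.

\begin{introthm}[Main Theorem]\label{main}
Let $C$ be a cochain complex with a strict action of $S_*\D_n$.
\begin{itemize}
\item[(a)] If $n=2$ and $C^{m-1}$ is small, then the induced bracket
satisfies $[H^m(C),H^*(C)]=0$.
\item[(b)] If $n\geq2$, the action is unital and every $C^m$ is small,
then $C$ is equivalent as an $E_n$ algebra to a strictly commutative dg
algebra.
\end{itemize}
\end{introthm}

No continuity or naturality of the action is assumed. For Hochschild
complexes we obtain the following answer to the literal question.

\begin{introthm}\label{hoch}
Suppose that $S_*\D_2$ acts strictly on the Hochschild complex of $A$
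and induces the Gerstenhaber bracket.
\begin{itemize}
\item[(a)] If $A$ is an ungraded algebra, then $[HH^0(A),HH^*(A)]=0$.
In particular there is no such action for $A=k[x]$, for any $k\neq0$.
\item[(b)] If $A$ is an $\Ainf$ algebra whose Hochschild complex is
small in each degree, for instance an ungraded finite--dimensional
algebra, then the bracket vanishes identically.
\end{itemize}
On the other hand, over a field every $\Ainf$ algebra is
quasi--isomorphic to one whose Hochschild complex carries a strict
action of $S_*\D_2$, equivalent to the usual $E_2$ structure.
\end{introthm}

Thus the literal statement is false, and it is not even invariant under
quasi--isomorphism. Nor is it rescued by passing to polydifferential
operators on $k[x]$, or to any other model of countable dimension.

The search for a geometric operad behind $\M$ goes back to \cite{KS}
and led to $K^\infty$. By a {\em realization} of $\Br$ or $\M$ we mean
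a strict operad of CW complexes with cellular compositions, whose cells
are indexed by the trees and whose cellular chains form the given
operad. The shapes of the cells are not prescribed.

\begin{introthm}\label{cells}
\begin{itemize}
\item[(a)] The brace operad has no realization.
\item[(b)] The minimal operad has no realization with injective
compositions. In particular, no choice of cellular embeddings
$K^\infty(p)\times K^\infty(q)\to K^\infty(p+q-1)$ inducing the
compositions of $\M$ is associative.
\end{itemize}
Both obstructions occur in arity four.
\end{introthm}

Compositions are injective for the associahedra, for the
Fulton--MacPherson operad and for the quasi--operad $K^\infty$ itself
\cite[Appendix A]{KSch}. We do not know whether $\M$ has a realization
with non--injective compositions.

The closest earlier results that we know of are positive ones which
give up either size or strictness. Cacti become an operad once the radii
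of the lobes may vary \cite{del}. Salvatore \cite{Sal} decomposed the
Fulton--MacPherson operad into cells compatibly with composition, using
many more cells than $\M$ has. In \cite{BCLRRW} normalized cacti are
made into an $\infty$--operad. That the particular gluing maps of
\cite{del,KSch} are associative only up to homotopy is stated in those
papers. Theorem \ref{cells} excludes the other possible choices.

The proof of Theorem \ref{main} is an argument of Eckmann--Hilton type.
Smallness forces the shrinking of a disc to act invertibly on a
deformation retract, and then the operations cannot depend on where the
discs are. This is modelled on the familiar fact, going back to
Borcherds \cite{Bor}, that finite--dimensional vertex algebras are
commutative. For Theorem \ref{cells}(b) we note that the pre--Lie
relation embeds a square properly into itself, and that associativity
makes this embedding a set--theoretic solution of the pentagon
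equation. The relation between such solutions and semigroups is known,
see \cite{KaSe,CJK}. We combine it with the theory of compact semigroups
to show that the embedding would have to be onto.

Conventions are fixed in \S\ref{operads}. Theorem \ref{main} is proved
in \S\ref{small}. In \S\ref{pentagon} we establish the rigidity of the
pentagon equation, and in \S\ref{CW} we deduce Theorem \ref{cells}.
Theorem \ref{hoch} is assembled in \S\ref{deligne}.

\section{Discs, Trees and dg--Operads}\label{operads}

\subsection{Little discs}
A {\em disc} is a map $g(x)=\lambda x+c$, with $\lambda>0$, from the
closed unit ball of $\R^n$ to itself. The space $\D_n(r)$ consists of
the $r$--tuples of discs whose images have disjoint interiors. In
particular $\D_n(1)$ is a convex set and a monoid. A disc is {\em
interior} if its image lies in the open unit ball. For $t>0$ we put
$s_t(x)=e^{-t}x$.

We will often use the following observation. A compact family $\gamma$
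of configurations of interior discs can be written as
$s_\epsilon\circ\gamma'$ for some $\epsilon>0$ and some family
$\gamma'$.

The singular chains $S_*\D_n$, normalized or not, form a dg--operad by
the shuffle map. Composing a simplex with a $0$--simplex is pointwise
composition. Complexes are graded cohomologically, so a $j$--chain acts
with degree $-j$. An action is {\em unital} if it includes arity zero.
Arity zero is used only in Theorem \ref{main}(b).

A disc acts on an algebra $C$ by a chain map homotopic to the identity.
For $n=2$ the {\em bracket} on $H^*(C)$ is, up to the usual signs, the
operation given by a generator of $H_1(\D_2(2))$.

\subsection{The operads $\M$ and $\Br$}
Both operads are defined over $\Z$ and have a basis of planar trees
with labelled white vertices and unlabelled black vertices. For $\M$
these are the stable trees and for $\Br$ the bipartite ones
\cite[\S1]{KSch}. We name a tree by the operation on Hochschild
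cochains that it defines. In arity two there are the products and the
brace
\[
m=x_1x_2,\qquad m'=x_2x_1,\qquad b=x_1\{x_2\},
\]
of dimensions $0$, $0$ and $1$.

\subsubsection{Relations common to both operads}\label{common}
We have $\partial b=\pm(m-m')$ and
\begin{align}
b\circ_2b&=\pm x_1\{x_2\{x_3\}\},\label{b2}\\
b\circ_1b&=\pm x_1\{x_2\{x_3\}\}\pm x_1\{x_2,x_3\}\pm x_1\{x_3,x_2\}.
\label{b1}
\end{align}
Moreover, for $v\in\{m,m'\}$ the composite $v\circ_2b$ is a single tree
up to sign, and this tree occurs in $b\circ_1v$ with coefficient
$\pm1$.

\subsubsection{Relations in $\Br$}
Here $m\circ_1m=m\circ_2m$. Put $e_1=x_1\{x_3\}\,x_2$ and
$e_2=x_1\,x_2\{x_3\}$. Then $b\circ_1m=\pm e_1\pm e_2$, and
\begin{equation}\label{bracerel}
\begin{aligned}
e_1\circ_1m&=\pm x_1\{x_4\}\,x_2\,x_3\pm x_1\,x_2\{x_4\}\,x_3,\\
e_1\circ_2m&=\pm x_1\{x_4\}\,x_2\,x_3.
\end{aligned}
\end{equation}

\section{Small Algebras over the Little Discs}\label{small}

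\subsection{Shrinking a disc is invertible}
Note that quotients of small modules are small.

\begin{lem}\label{fitting}
Let the monoid $\D_n(1)$ act linearly on a small module $N$. Then
$N^\circ=s_tN$ and $N_0=\ker s_t$ do not depend on $t>0$, and
$N=N^\circ\oplus N_0$. Every disc maps $N^\circ$ bijectively to itself.
\end{lem}

\begin{proof}
The submodules $s_tN$ increase as $t$ decreases. Let $N^\circ$ be their
union. We first show that each $s_t$ is bijective on $N^\circ$.

Suppose that $N$ is Noetherian. Then $s_tN=N^\circ$ for all
sufficiently small $t$. For such $t$, made smaller if necessary,
$s_tN^\circ=s_{2t}N=N^\circ$. By iteration this holds for all $t$. A
surjective endomorphism of a Noetherian module is injective.

Suppose that $k$ is a field and $\dim N<\cont$. Let $w=s_\epsilon v$ be
an element of $N^\circ$. The vectors $s_tv$ with $0<t<\epsilon$ are
linearly dependent, so there is a finite relation
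\[
s_{t_0}v=\sum_i c_i\,s_{t_i}v,\qquad t_0<t_i<\epsilon .
\]
Applying $s_{\epsilon-t_0}$ gives $w=s_\delta\,a\,w$, where $\delta>0$
and $a$ is a linear combination of the operators $s_t$. These all
commute, so $w=s_{j\delta}\,a^jw=a^js_{j\delta}\,w$ for every $j$. The
first equality shows that $w\in s_tN^\circ$ for all $t$. The second
shows that $s_tw=0$ implies $w=0$.

In both cases $N^\circ=s_tN^\circ\subset s_tN\subset N^\circ$, and
$N=N^\circ\oplus\ker s_t$. Injectivity on $N^\circ$ also shows that
$\ker s_t$ is independent of $t$.

Now let $g(x)=\lambda x+c$ be an interior disc. It has the form
$s_\epsilon g'$, so $gN\subset N^\circ$. The disc $h(x)=(x-c)/3$ is
interior and $hg=s_t$ for some $t>0$. Hence $g$ is injective and $h$ is
surjective on $N^\circ$. The first conclusion holds for every interior
disc, in particular for $h$. So $h$ is bijective on $N^\circ$, and then
so is $g$. Finally, if $g$ is any disc, then $gs_1$ is interior, and
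the claim for $g$ follows.
\end{proof}

An equivariant map $N\to N'$ of small modules sends $N^\circ$ into
$(N')^\circ$. From now on $g^{-1}$ denotes the inverse of $g$ on
$N^\circ$.

\subsection{Locality}

\begin{lem}\label{local}
Let $n\geq2$. A map $F$ from $\D_n(r)$ to a set is constant if
\[
F(g_1g_1',\dots,g_rg_r')=F(g_1,\dots,g_r)
\]
for all discs $g_i'$. Similarly, let $h=s_t$ and let $F$ be defined on
the discs $g$ with $(g,h)\in\D_n(2)$. If $F(gg')=F(g)$ for all $g'$,
then $F$ is constant.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_r$ be distinct points of the open unit ball. Any two
configurations with $p_i$ in the interior of the $i$th disc have a
common shrinking, so $F$ takes one value on all of them. This defines a
locally constant function on the configuration space of points, which
takes every value of $F$. That space is connected for $n\geq2$. For the
second statement use instead the open shell between $h$ and the unit
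sphere, which is also connected.
\end{proof}

\subsection{Vanishing of the bracket}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $a\in C^m$ and $a'\in C$ be cocycles, and put $N=C^{m-1}$. Let $h$
be the central disc of radius $1/4$. For $(g,h)\in\D_2(2)$ define a
linear map $Y_g:N^\circ\to C$ by
\[
Y_g(x)=(g,h)(g^{-1}x,a').
\]
Since $(gg',h)=(g,h)\circ_1g'$, we have $Y_{gg'}=Y_g$. By Lemma
\ref{local}, $Y=Y_g$ does not depend on $g$.

Let a disc of radius $1/16$ move once around the circle of radius
$1/2$. Cut this loop into short paths $\gamma_1,\dots,\gamma_l$, such
that all discs of $\gamma_j$ lie in the interior of one disc $g_j$ of
radius $1/8$ centred on that circle. Then $g_j$ is disjoint from $h$,
and $\gamma_j=g_j\circ\gamma_j'$ for a path $\gamma'_j$ of interior
discs. As $\gamma_j'$ has the form $s_\epsilon\circ\gamma_j''$, the
element $\gamma_j'a$ lies in $N^\circ$. So does
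$\gamma_ja=g_j(\gamma'_ja)$.

The cycle $\sum_j(\gamma_j,h)$ generates $H_1(\D_2(2))$, and
$(\gamma_j,h)=(g_j,h)\circ_1\gamma_j'$. Up to sign, the bracket of $a$
and $a'$ is therefore represented by
\begin{equation}\label{bracket}
\sum_j(g_j,h)(\gamma_j'a,a')=\sum_jY(\gamma_ja)=Y(\gamma a),
\qquad \gamma=\sum_j\gamma_j .
\end{equation}

Here $\gamma$ is a cycle in the contractible space $\D_2(1)$, so
$\gamma a$ is a coboundary. Put $y=g_1^{-1}(\gamma a)\in N^\circ$. The
module $dN$ is small, $dy\in(dN)^\circ$, and $g_1dy=d(\gamma a)=0$.
Lemma \ref{fitting} gives $dy=0$. Since $g_1$ acts as the identity on
cohomology, $y$ is cohomologous to $\gamma a$ and hence is a
coboundary. Finally $(g_1,h)$ acts by a chain map, so
$Y(\gamma a)=(g_1,h)(y,a')$ is a coboundary.
\end{proof}

\subsection{Commutativity}
Let $\mathrm{Ball}_n$ be the coloured operad in sets whose colours are
the round open balls in $\R^n$. It has one operation
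$(U_1,\dots,U_r)\to V$ if the $U_i$ are disjoint and contained in $V$,
and none otherwise. Let $g_U$ be the map $x\mapsto\lambda x+c$ taking
the open unit ball onto $U$. The assignment
\[
\bigl((U_1,\dots,U_r)\to V\bigr)\longmapsto
(g_V^{-1}g_{U_1},\dots,g_V^{-1}g_{U_r})
\]
is a morphism of operads $\mathrm{Ball}_n\to\D_n$. We use the following
result, due to Lurie \cite[Theorem 5.4.5.9]{HA}. For the version with
round balls see \cite{CC}.

\begin{thm}\label{lurie}
In a symmetric monoidal $\infty$--category, restriction along
$\mathrm{Ball}_n\to\D_n$ is a fully faithful functor from $E_n$
algebras to $\mathrm{Ball}_n$--algebras.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Lemma \ref{fitting} splits the complex as $C=C^\circ\oplus C_0$. The
map $s_1$ is homotopic to the identity and vanishes on $C_0$, so $C_0$
is acyclic.

The summand $C^\circ$ is a subalgebra. Indeed, for a simplex $\sigma$
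of $\D_n(r)$ the family $\sigma\circ(s_1,\dots,s_1)$ consists of
interior discs. It thus has the form $s_\epsilon\circ\sigma'$, and
\[
\sigma(s_1x_1,\dots,s_1x_r)=s_\epsilon\,\sigma'(x_1,\dots,x_r)\in
C^\circ .
\]
This includes the case $r=0$. So we may assume that $C=C^\circ$.

For $\theta=(g_1,\dots,g_r)\in\D_n(r)$ consider the chain map
\[
\mu_r=\theta\circ(g_1^{-1}\otimes\dots\otimes g_r^{-1}):
C^{\otimes r}\to C .
\]
It is unchanged when the $g_i$ are shrunk, so by Lemma \ref{local} it
does not depend on $\theta$. Permuting the discs shows that $\mu_r$ is
symmetric. Comparing $\theta$ with $g\circ\theta$ gives
\begin{equation}\label{aut}
g\circ\mu_r=\mu_r\circ g^{\otimes r}
\end{equation}
for every disc $g$. Write the operations $\theta$, $\theta'$ and
$\theta\circ_i\theta'$ in terms of the $\mu$'s and use (\ref{aut}).
This yields $\mu_r\circ_i\mu_q=\mu_{r+q-1}$. Also $\mu_1=\id$. Hence
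the $\mu_r$ make $C$ into a unital commutative dg algebra, which we
denote by $C^{\rm com}$.

For a ball $U$ and large $t$ the map $s_tg_U$ is a disc. The
automorphism $\rho_U=s_t^{-1}\circ(s_tg_U)$ of the complex $C$ does not
depend on $t$. It preserves the $\mu_r$ by (\ref{aut}), and
$\rho_V\circ(g_V^{-1}g_U)=\rho_U$ whenever $U\subset V$. Therefore
\[
\rho_V\circ(g_V^{-1}g_{U_1},\dots,g_V^{-1}g_{U_r})
=\mu_r\circ(\rho_{U_1}\otimes\dots\otimes\rho_{U_r}).
\]
So $C$ and $C^{\rm com}$ restrict to isomorphic
$\mathrm{Ball}_n$--algebras. By Theorem \ref{lurie}, applied in the
derived $\infty$--category of $k$, they are equivalent $E_n$ algebras.
\end{proof}

\begin{rmk}
The same argument applies to maps of operads. Let $n\geq2$ and let
$f:\D_n\to Q$ be a map to a topological operad for which $Q(1)$ is a
group. By Lemma \ref{local}, the element
$f(g,h)\circ(f(g)^{-1},f(h)^{-1})$ is independent of $(g,h)$. In arity
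two $f$ thus factors through $\D_n(1)^2$ and is null--homotopic. Hence
there is no weak equivalence from the little discs to spineless cacti
or to the Fulton--MacPherson operad.
\end{rmk}

\section{The Pentagon Equation on an Interval}\label{pentagon}

\subsection{The equation}
Let $I$ be a compact interval and $T:I^2\to I^2$ a continuous map. We
write
\[
T(s,t)=(\a_t(s),\,st),
\]
where $st$ denotes the second component and not the product of real
numbers. Up to the order of the factors, the pentagon equation for $T$
is the system
\begin{align}
(rs)t&=r(st),\label{P1}\\
\a_t(rs)&=\a_{st}(r)\,\a_t(s),\label{P2}\\
\a_{\a_t(s)}\circ\a_{st}&=\a_s.\label{P3}
\end{align}
By (\ref{P1}), $I$ is a compact topological semigroup.

\subsection{Compact semigroups}
We recall three standard facts about a compact Hausdorff topological
semigroup $S$, see \cite[Chapters 1 and 2]{HS}. It has a minimal left
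ideal. Every minimal left ideal contains an idempotent. If $f$ is an
idempotent in a minimal left ideal, then $fSf$ is a group.

For $S=I$ the group $fIf$ is a compact subinterval on which its own
translations act transitively by homeomorphisms. It is therefore a
point:
\begin{equation}\label{trivialgroup}
fxf=f\qquad\text{for all }x\in I .
\end{equation}

\subsection{Rigidity}

\begin{thm}\label{rigid}
Let $T$ be a continuous injective solution of
(\ref{P1})--(\ref{P3}) such that every $\a_t:I\to I$ is surjective.
Then $T$ is surjective.
\end{thm}

\begin{proof}
Choose a minimal left ideal $L$ and an idempotent $e\in L$, and put
$f=\a_e(e)$. Equation (\ref{P2}) with $r=s=t=e$ shows that $f$ is
idempotent. Equation (\ref{P3}) with $s=t=e$ reads
$\a_f\circ\a_e=\a_e$. As $\a_e$ is surjective, $\a_f=\id$.

For each $y\in L$ we have $L=Iy$. By (\ref{P2}) and the surjectivity of
$\a_{ye}$,
\[
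\a_e(L)=\a_{ye}(I)\,\a_e(y)=I\,\a_e(y).
\]
So $\a_e(L)$ is a left ideal generated by each of its elements, that
is, a minimal left ideal. It contains $f$, so (\ref{trivialgroup})
holds for this $f$.

Let $x\in I$ and put $g=xf$. Then $gf=g$ and $fg=f$. Equation
(\ref{P3}) with $s=g$ and $t=f$ becomes $\a_g\circ\a_g=\a_g$, whence
$\a_g=\id$. Thus
\[
T(f,g)=(\a_g(f),fg)=(f,f)=T(f,f),
\]
and injectivity gives $g=f$. We have shown that $xf=f$ for all
$x\in I$.

Put $J=fI$. For $t\in J$ we have $t=ft$, and so $xt=xft=ft=t$ for all
$x$. Hence $T(x,t)=(\a_t(x),t)$ on $I\times J$, and
\[
T(I\times J)=I\times J .
\]
For arbitrary $t\in I$ the point $T(f,t)=(\a_t(f),ft)$ lies in
$I\times J$. By injectivity $(f,t)\in I\times J$. So $J=I$, and $T$ is
surjective.
\end{proof}

\section{CW Realizations}\label{CW}

\begin{df}
A {\em realization} of $\M$ or of $\Br$ is an operad $X$ of CW
complexes with cellular compositions $\circ_i$, together with an
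isomorphism of dg--operads from the cellular chains $CC_*(X)$ to the
given operad which takes each cell to a tree, up to sign.
\end{df}

We give a cell the name of its tree. The actions of the symmetric
groups will play no role.

\subsection{The brace operad}
The argument is a cellular version of the classical fact that
concatenation of loops cannot be parametrized associatively.

\begin{proof}[Proof of Theorem \ref{cells}(a)]
Let $X$ be a realization of $\Br$. The points $m\circ_1m$ and
$m\circ_2m$ are vertices of $X(3)$ which define the same cellular
chain, so they coincide.

Let $\gamma:[0,1]\to X(2)$ be a characteristic map of $b$, and put
$\beta(u)=\gamma(u)\circ_1m$. This is a path between vertices in the
$1$--skeleton of $X(3)$, with cellular chain $\pm e_1\pm e_2$. For
$i=1,2$ let $F_i:X(3)\to X(4)$ be the cellular map
$x\mapsto x\circ_im$. By associativity,
\begin{equation}\label{samepath}
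F_1\beta(u)=\gamma(u)\circ_1(m\circ_1m)
=\gamma(u)\circ_1(m\circ_2m)=F_2\beta(u).
\end{equation}

The preimage under $\beta$ of the open edge $e_1$ is a disjoint union
of open intervals $U$. The restriction of $\beta$ to $\overline U$ is a
path between vertices, whose chain is $n_Ue_1$ for some integer $n_U$.
By uniform continuity only finitely many $n_U$ are non--zero, and their
sum is $\pm1$. Choose $U$ with $n_U\neq0$. Restricting
(\ref{samepath}) to $\overline U$ and passing to chains gives
\[
n_U\,(e_1\circ_1m)=n_U\,(e_1\circ_2m).
\]
This contradicts (\ref{bracerel}).
\end{proof}

\begin{rmk}
The proof applies to every dg--operad with a basis that contains $\Br$
as the span of a part of this basis. So it covers the surjection operad
\cite{BF} and its $E_n$ suboperads for all $n\geq2$. Choosing $U$ with
$n_U$ odd gives the same result for chains modulo $2$.
\end{rmk}

\subsection{The minimal operad}
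In $\M$ the product is not associative, and the preceding argument
breaks down. We use the relations (\ref{b2}) and (\ref{b1}) instead.

\subsubsection{Images of cubes}

\begin{lem}\label{image}
Let $d\geq1$ and let $\phi:[0,1]^d\to Z$ be an injective cellular map
to a finite CW complex. Then its image is the union of the closures of
the $d$--cells that occur in the chain $\phi_*([0,1]^d)$.
\end{lem}

\begin{proof}
The image lies in the $d$--skeleton. Let $e$ be an open $d$--cell. Its
preimage is an open subset of the interior of the cube. The image of
this subset is open in $e$ by invariance of domain, and closed in $e$
by compactness. So either $\phi$ misses $e$, or it maps $\phi^{-1}(e)$
homeomorphically onto $e$. The coefficient of $e$ is $0$ in the first
case and $\pm1$ in the second. A $d$--ball does not embed in a complex
of dimension $d-1$. Hence the preimages of the open $d$--cells have
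dense union in the cube, and the lemma follows.
\end{proof}

\subsubsection{From the pre--Lie relation to the pentagon}

\begin{proof}[Proof of Theorem \ref{cells}(b)]
Let $X$ be a realization of $\M$ with injective compositions. The
closure $I\subset X(2)$ of the edge $b$ is an arc with end points $m$
and $m'$.

By Lemma \ref{image} and (\ref{b2}), the set $I\circ_2I$ is the closure
of the cell $x_1\{x_2\{x_3\}\}$. By (\ref{b1}), the set $I\circ_1I$ is
the union of this closed cell and two other closed $2$--cells. Thus
\[
I\circ_2I\subsetneq I\circ_1I .
\]
Both compositions embed the compact square $I^2$. So the rule
\begin{equation}\label{defT}
s\circ_2t=(st)\circ_1\a_t(s)
\end{equation}
defines a continuous map $T(s,t)=(\a_t(s),st)$ of $I^2$ which is
injective and not surjective.

Let $v$ be an end point of $I$. By \S\ref{common} and Lemma
\ref{image}, $v\circ_2I\subset I\circ_1v$. This says that $\a_t(v)=v$
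for all $t$. So each $\a_t$ fixes both end points and is surjective.

Now take $r,s,t\in I$. Using (\ref{defT}) and the operad axioms,
\begin{align*}
r\circ_2(s\circ_2t)
&=\bigl(r\circ_2(st)\bigr)\circ_2\a_t(s)\\
&=\bigl(r(st)\bigr)\circ_1\bigl(\a_{st}(r)\circ_2\a_t(s)\bigr)\\
&=\bigl(r(st)\bigr)\circ_1\Bigl(\bigl(\a_{st}(r)\,\a_t(s)\bigr)\circ_1
\a_{\a_t(s)}\bigl(\a_{st}(r)\bigr)\Bigr),
\end{align*}
and
\begin{align*}
(r\circ_2s)\circ_3t
&=\bigl((rs)\circ_1\a_s(r)\bigr)\circ_3t\\
&=\bigl((rs)\circ_2t\bigr)\circ_1\a_s(r)\\
&=\bigl((rs)t\bigr)\circ_1\bigl(\a_t(rs)\circ_1\a_s(r)\bigr).
\end{align*}
The left hand sides are equal, and the map
$(x,y,z)\mapsto x\circ_1(y\circ_1z)$ is injective. Comparing the three
entries gives (\ref{P1}), (\ref{P2}) and (\ref{P3}). By Theorem
\ref{rigid} the map $T$ is surjective, a contradiction.
\end{proof}

\section{The strict $\Ainf$--Deligne conjecture}\label{deligne}

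The Hochschild complex of an $\Ainf$ algebra $A$ is
$C^*(A,A)=\prod_{r\geq0}\mathrm{Hom}(A[1]^{\otimes r},A)$. The
obstructions below apply equally to its normalized subcomplex when $A$
is strictly unital.

\subsection{Non--existence}

\begin{proof}[Proof of Theorem \ref{hoch}(a) and (b)]
If $A$ is ungraded, then $C^{-1}(A,A)=0$ is small, and Theorem
\ref{main}(a) applies with $m=0$. For $A=k[x]$ we have
$[\partial_x,x]=\pm1\neq0$ in $HH^0(A)$, so there is no action. Part
(b) is Theorem \ref{main}(a) applied in every degree.
\end{proof}

The failure does not depend on having a large centre. The path algebra
of the Kronecker quiver over a field has centre $k$, but its $HH^1$ is
the non--abelian Lie algebra $\mathfrak{gl}_2/k$, so (b) excludes an
action.

Nor does it depend on the complex being bounded below. Let $A$ be a
finite--dimensional strictly unital $\Ainf$ algebra with $A/k$
concentrated in degrees $\geq2$, such as a minimal model of the
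cochains on a simply connected closed manifold. Its normalized
Hochschild complex is finite--dimensional in each degree. So it carries
no action unless the bracket is zero. For $A=H^*(S^3;k)$, with
generator $x$, the bracket $[\partial_x,x]=\pm1$ is not zero.

\subsection{Existence}
By an {\em $E_2$ operad} we mean a $\Sigma$--cofibrant dg--operad
joined to $S_*\D_2$ by a zigzag of quasi--isomorphisms of such operads,
with or without arity zero. The operad $\M\otimes k$ is an example
\cite{KS,KSch}. A quasi--isomorphism of $\Sigma$--cofibrant dg--operads
induces an equivalence of the homotopy categories of algebras,
compatible with cohomology \cite[Theorem 12.5.A]{Fr}.

\begin{prop}\label{large}
Let $k$ be a field and $C$ an algebra over an $E_2$ operad. Suppose
that there is a cardinal $\kappa\geq\cont$ with
$\dim H^j(C)\leq\kappa$ and $\dim dC^j=\kappa$ for all $j\in\Z$. Then
the complex $C$ carries a strict action of $S_*\D_2$ which is
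equivalent to the given structure, by an equivalence inducing the
identity on cohomology.
\end{prop}

\begin{proof}
Choose an $S_*\D_2$--algebra $E$ equivalent to $C$. We may assume that
$\dim E\leq\kappa$. To arrange this, start with the subalgebra
generated by cocycles representing a basis of $H^*(E)$. Adjoin
primitives for a basis of those of its cocycles which are exact in $E$,
and repeat this countably many times. The union is a quasi--isomorphic
subalgebra. It has dimension at most $\kappa$, because $S_*\D_2$ has
dimension $\cont$.

Let $W$ be a graded vector space of dimension $\kappa$ in each degree,
and put
\begin{equation}\label{acyclic}
N_\kappa=\Lambda(\epsilon)\otimes(k\oplus W),\qquad
W\cdot W=0,\quad dW=0,\quad d\epsilon=1 .
\end{equation}
This is an acyclic commutative dg algebra, and so an
$S_*\D_2$--algebra. The product $E\times N_\kappa$ is equivalent to
$E$, and its coboundaries have dimension $\kappa$ in each degree.

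Over a field a complex is the sum of its cohomology and of two--term
acyclic complexes, which are counted by the coboundaries. Hence there
is an isomorphism of complexes $E\times N_\kappa\cong C$ inducing the
given isomorphism on cohomology. Transport the action along it.
\end{proof}

Take $\kappa=\cont$, let $k$ be a countable field, and apply the
proposition to $C^*(A,A)\times N_{\cont}$ with $A=k[x]/(x^2)$. The
result is a strict $S_*\D_2$--algebra of dimension $\cont$ whose
bracket is non--zero, since $[x\partial_x,x]=\pm x$. So the bound in
Theorem \ref{main} is sharp.

\begin{proof}[End of the proof of Theorem \ref{hoch}]
Let $A$ be an $\Ainf$ algebra over a field $k$. Choose an infinite
cardinal $\lambda\geq\max(\dim A,|k|)$, and put $A'=A\times N_\lambda$
with $N_\lambda$ as in (\ref{acyclic}). The projection $A'\to A$ is a
quasi--isomorphism. Each $C^j(A',A')$ has cardinality, and hence
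dimension, at most $\kappa=2^\lambda$. Note that $\kappa\geq\cont$.

Consider the cochains with no component of arity zero. The arity one
components of their coboundaries are exactly the coboundaries of the
complex $\mathrm{Hom}(A',A')$. This complex has the acyclic direct
summand $\mathrm{Hom}(N_\lambda,N_\lambda)$, whose coboundaries contain
$\mathrm{Hom}(N_\lambda/dN_\lambda,\,dN_\lambda)$. In every degree the
latter contains a copy of $k^\lambda$, which has dimension $2^\lambda$.

So $C^*(A',A')$, with its action of $\M$, satisfies the hypotheses of
Proposition \ref{large}. This gives the strict action. It depends on
choices of bases, and we make no claim of naturality.
\end{proof}

\end{document}
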